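\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ulim}[2]{#1\text{-}\!\lim_{#2}}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}
\title{The rigidity groups of an idempotent ultrafilter\footnote{MSC classes: 37A30, 37A46, 47A35, 54D80}}
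\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an idempotent ultrafilter. A group $G$ of polynomials is a $p$-rigidity group if, for some unitary operator $U$, the weak limit $p\text{-}\lim U^{P(n)}$ equals $Id$ for $P\in G$ and $0$ for $P\notin G$. For integer polynomials of bounded degree, Bergelson, Kasjan and Lema\'nczyk found the groups which occur for at least one $p$. We find all the possibilities for the family of groups which occur for a given $p$. Our result covers rational polynomials of unbounded degree, in any number of variables, and any finite number of commuting operators. A family occurs if and only if it contains $\{0\}$, it is closed under finite intersections and rational linear pull-backs, and the rational span of each member is invariant under differencing. We also show that the polynomial Hilbert space decomposition of the same authors extends to a set of integer polynomials, for all $p$ and $U$, only when the degrees in this set are bounded. This settles their open problem and confirms their conjecture on monomials.
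\end{abstract}

\tableofcontents

\section*{Introduction}

Let $U$ be a unitary operator on a Hilbert space $\cH$,\footnote{Hilbert spaces on which we consider unitary operators are separable and non-zero. Limits of operators are taken in the weak operator topology.} and let $p\in\beta\N$ be an idempotent. Write $\cP$ for the group of polynomials $P\in\Z[x]$ with $P(0)=0$, and $\cP_{\le N}$ for its subgroup of polynomials of degree at most $N$. A basic fact of polynomial IP-recurrence \cite{Be96,BFM} is that
$$E_P:=\ulim{p}{n}U^{P(n)}$$
is an orthogonal projection for every $P\in\cP$. The relations among these projections were studied by Bergelson, Kasjan and Lema\'nczyk \cite{BKL}. Call a subgroup $G\subset\cP_{\le N}$ a \emph{$(p,N)$-rigidity group} if there is a $U$ with $E_P=Id$ for $P\in G$ and $E_P=0$ for $P\in\cP_{\le N}\setminus G$.

\begin{Th}[{\cite[Theorems A and E]{BKL}}]\label{bkl}
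{\rm (a)} For any $N$, $p$ and $U$, the space $\cH$ is an orthogonal sum of invariant subspaces on each of which every $E_P$, $P\in\cP_{\le N}$, is $0$ or $Id$.

{\rm (b)} A subgroup of $\cP_{\le N}$ which contains a polynomial of degree $N$ is a $(p,N)$-rigidity group for some $p$ if and only if its index is finite.
\end{Th}

Zelada \cite{Z23,Z25} has since developed a parallel theory for ordinary convergence, with the polynomials replaced by much more general finite families of integer sequences. In particular, he characterized the groups which can be realized along a suitably chosen subsequence. These results, like Theorem~\ref{bkl}(b), concern finitely generated groups and allow one to choose the way of going to infinity.

The situation is different once $p$ is given. If $p$ is a minimal idempotent, then $\{0\}$ and $\cP_{\le N}$ are the only $(p,N)$-rigidity groups (see \cite{Be03} and the introduction of \cite{BKL}). At the other extreme, one idempotent can serve for all subgroups of finite index \cite[Section 3.5]{BKL}. The aim of this paper is to determine everything that can happen in between, and to do so with no bound on the degree.

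The answer is simplest for polynomials with rational coefficients, and we state it in all dimensions. Fix $d,\ell\ge1$, and let $V$ be the group of polynomial maps $P:\Z^d\to\Q^\ell$ with rational coefficients and $P(0)=0$. For a tuple $U=(U_1,\dots,U_\ell)$ of commuting unitary operators and $v\in\Z^\ell$, put $U^v=U_1^{v_1}\cdots U_\ell^{v_\ell}$. An idempotent $p\in\beta(\N^d)$ contains all the sets $(k\N)^d$, so the limit $E_P$ makes sense for every $P\in V$. We call $p$ \emph{non-degenerate} if none of its members lies in a subgroup of infinite index in $\Z^d$.\footnote{This is automatic for $d=1$. A degenerate idempotent only sees the restrictions of polynomials to a subgroup of smaller rank.}

A subgroup $G\subset V$ is a \emph{$p$-rigidity group} if, for some $U$,
\begin{equation}\label{def}
E_P=Id\ \text{ for }P\in G,\qquad E_P=0\ \text{ for }P\in V\setminus G.
\end{equation}
The family of all $p$-rigidity groups is denoted by $\cR(p)$. For $h\in\Z^d$ let
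$$\partial_hP(x)=P(x+h)-P(x)-P(h).$$
We say that $G$ is \emph{admissible} if its rational span $\Q G$ is invariant under every $\partial_h$. For $d=\ell=1$ this means that $\Q G$ consists of all $P\in V$ of degree at most $M$, for some $0\le M\le\infty$. Finally, for a rational $\ell\times\ell$ matrix $A$, invertible or not, put $A^{-1}G=\{P\in V:AP\in G\}$. Here is our main result.

\begin{main}{Theorem A}
A family $\cR$ of subgroups of $V$ equals $\cR(p)$ for some non-degenerate idempotent $p$ if and only if
\begin{itemize}
\item[{\rm (R1)}] $\{0\}\in\cR$, and all members of $\cR$ are admissible;
\item[{\rm (R2)}] $G\cap G'\in\cR$ whenever $G,G'\in\cR$;
\item[{\rm (R3)}] $A^{-1}G\in\cR$ for every $G\in\cR$ and every rational $\ell\times\ell$ matrix $A$.
\end{itemize}
When these conditions hold, $p$ can be chosen with two further properties. Every $G\in\cR$ is realized by the Koopman operators on $L^2_0$ of a weakly mixing measure preserving $\Z^\ell$-action. For every $U$ there is an orthogonal decomposition $\cH=\bigoplus_{G\in\cR}\cH_G$ into invariant subspaces such that \eqref{def} holds on $\cH_G$.
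\end{main}

No countability or measurability is required of $\cR$. Taking for $\cR$ the family of all admissible groups, we obtain an extension of Theorem~\ref{bkl}(b), and of \cite[Theorem G]{BKL}, to all degrees and dimensions.

\begin{main}{Corollary B}
A subgroup of $V$ is a $p$-rigidity group for some non-degenerate idempotent $p$ if and only if it is admissible. One $p$ serves for all admissible groups, and for this $p$ every subgroup of $V$ is of the form $\{P:E_P=Id\}$ for some $U$.

In particular, for a subgroup $G\subset\cP$ there are $p$ and $U$ with $E_P=Id$ on $G$ and $E_P=0$ on $\cP\setminus G$ if and only if $G\cap\cP_{\le N}$ has finite index in $\cP_{\le N}$ whenever $G$ contains a polynomial of degree $N$.
\end{main}

We next return to the exact setting of Theorem~\ref{bkl}. For $G\subset\cP_{\le N}$ and $k\in\N$, put $G:k=\{P\in\cP_{\le N}:kP\in G\}$.

\begin{main}{Theorem C}
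Let $N\ge1$. A family $\cR$ of subgroups of $\cP_{\le N}$ is the family of all $(p,N)$-rigidity groups for some idempotent $p\in\beta\N$ if and only if
\begin{itemize}
\item[{\rm (i)}] $\cR$ contains $\{0\}$ and $\cP_{\le N}$, and each member of $\cR$ is a subgroup of finite index in some $\cP_{\le M}$, $0\le M\le N$;
\item[{\rm (ii)}] $G\cap G'\in\cR$ whenever $G,G'\in\cR$;
\item[{\rm (iii)}] for every $k\in\N$, the operation $G\mapsto G:k$ maps $\cR$ onto $\cR$.
\end{itemize}
\end{main}

For example, let $G=\{ax+bx^2:a\equiv b\bmod 2\}$. The groups $\{0\}$, $\cP_{\le2}$ and $2^jG$, $j\ge0$, satisfy (i)--(iii). For the corresponding $p$, the limits of $U^n$ and $U^{n^2}$ coincide for every $U$, and yet both can be $0$ while $U^{n^2+n}$ tends to $Id$. Theorem C seems to be new even for $N=1$, where it takes the following form.

\begin{main}{Corollary D}
A set $I\subset\N$ has the form
$$\{k\in\N: k\Z x\text{ is a $(p,1)$-rigidity group}\}$$
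for some idempotent $p$ if and only if there is a set of primes such that $I$ consists of the integers all of whose prime factors lie in this set.
\end{main}

In \cite[Section 2.1]{BKL} it is asked whether Theorem~\ref{bkl}(a) holds for arbitrary infinite sets of polynomials, and it is conjectured that it fails for the set of monomials. By Theorem A, there are many idempotents for which it holds for all of $V$. In general, the orthogonal sum has to be replaced by an integral. Let $\Sigma\subset\{0,1\}^V$ be the compact space of subgroups of $V$.

\begin{main}{Theorem E}
For every non-degenerate idempotent $p$ and every $U$, there is a unique projection valued Borel measure $\Pi$ on $\Sigma$ such that
$$E_P=\Pi(\{G:P\in G\})\quad\text{for all }P\in V,$$
and it is concentrated on the admissible groups. Conversely, there is a non-degenerate idempotent $p$ such that every Borel probability measure concentrated on the admissible groups equals $\langle\Pi(\cdot)f,f\rangle$ for some $U$ and some cyclic vector $f$.
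\end{main}

\begin{main}{Corollary F}
Let $\cQ\subset\cP$. The decomposition of Theorem~\ref{bkl}(a), with $\cQ$ in place of $\cP_{\le N}$, exists for all $p$ and $U$ if and only if the degrees in $\cQ$ are bounded. If they are unbounded, there are $p$ and $U$ for which the projections $E_Q$, $Q\in\cQ$, have no common eigenvector.
\end{main}

The main difficulty in Theorem A is to exclude the groups outside $\cR$, since this requires control of all unitary operators along one ultrafilter. We construct a very thin Cantor set $K\subset\R^\ell$ and place on it one measure for each $G\in\cR$. The ultrafilters along which these measures have the required rigidity form a compact semigroup $S$, and we take for $p$ a minimal idempotent of $S$. Minimality turns rigidity along $p$ into a compactness property along all of $S$. Weyl's inequality then shows that the rigid part of any spectral measure lives on translates of the rational span of $K$, and there the limits can be computed.

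Several of the ingredients have predecessors. The induction in Proposition~\ref{random} is the one used for the projection theorem in \cite{Be96,BFM,Sch}, and for $d=\ell=1$ admissibility is essentially \cite[Corollary B]{BKL}. Lemma~\ref{norm} is a relative and polynomial form of the connection between minimal idempotents and compact vectors \cite{Be03}. The set $K$ is a variant of the classical Kronecker sets \cite[Chapter 5]{Ru}; equidistribution at generic frequencies is also used to construct spectral measures in \cite{Z23,Z25}. The form of the answer was suggested by the descriptions of characters and representations of groups of circle valued functions due to Varopoulos \cite{Va} and Solecki \cite{So}, although we do not use their theorems.

The paper is organized as follows. Section~\ref{s1} attaches a random subgroup of $V$ to a spectral measure. The set $K$ is constructed in Section~\ref{s2}, and the idempotent in Section~\ref{s3}. The results stated above are deduced in Section~\ref{s4}.

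\section{Ultrafilters, $p$-limits and random subgroups}\label{s1}

\subsection{Ultrafilters on $\N^d$}

For background we refer to \cite{Be03,HS}. We use the convention of \cite{BKL} for addition in $\beta(\N^d)$. Thus $r\mapsto q+r$ is continuous, and in a compact Hausdorff space
\begin{equation}\label{iter}
\ulim{(q+r)}{n}x_n=\ulim{r}{h}\Big(\ulim{q}{n}x_{n+h}\Big).
\end{equation}
A non-empty closed subsemigroup $S$ has a minimal right ideal, and this ideal contains an idempotent $p$. Such a $p$ is called \emph{minimal in $S$}. For $q\in S$, the right ideal $p+q+S$ must coincide with the minimal one. Hence
\begin{equation}\label{minimal}
\text{for every $q\in S$ there is $r\in S$ with }p+q+r=p.
\end{equation}

Call an ultrafilter \emph{divisible} if it contains $(k\N)^d$ for all $k$. Call it \emph{generic} if it does not contain the zero set of any non-zero polynomial in $\Q[x_1,\dots,x_d]$. By \eqref{iter}, both classes are closed under addition.

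\begin{Lemma}\label{generic}
Every idempotent is divisible. An idempotent is generic if and only if it is non-degenerate.
\end{Lemma}
\begin{proof}
The image of an idempotent $p$ in $(\Z/k\Z)^d$ is an idempotent, hence $0$. A subgroup of infinite index lies in a rational hyperplane, so a generic $p$ is non-degenerate.

Suppose that $p$ is not generic, and take $R\ne0$ of least degree whose zero set $Z$ belongs to $p$. For $p$-most $h$ we have $Z\cap(Z-h)\in p$. The polynomial $R(x+h)-R(x)$ vanishes on this set and has smaller degree, so it is zero. Thus $p$-most $h$ lie in the group of periods of $R$. This group has infinite index because $R$ is not constant.
\end{proof}

We recall the van der Corput lemma for idempotents (see \cite{BM}).

\begin{Lemma}\label{vdc}
Let $p$ be an idempotent, and let $(x_n)$ be bounded in a Hilbert space. If $\ulim{p}{n}\langle x_{n+h},x_n\rangle=0$ for $p$-most $h$, then $\ulim{p}{n}x_n=0$ weakly.
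\end{Lemma}
\begin{proof}
The weak limit $x$ is also the iterated $p$-limit of $\frac1r\sum_{i=1}^rx_{n_i+\dots+n_r}$, with $n_r$ innermost. Expand the square of the norm of this average. The off-diagonal terms have iterated limit $0$ by \eqref{iter}. So $\|x\|^2\le\sup_n\|x_n\|^2/r$ for every $r$.
\end{proof}

\subsection{Differences of polynomial maps}

For $P\in V$, let $L_P$ be the group generated by the maps $\partial_hP$, $h\in\Z^d$. If $P\ne0$, its elements have smaller degree than $P$ (we put $\deg0=0$). Their coefficients have a common denominator, so $L_P$ is free abelian of finite rank. It follows that
\begin{equation}\label{adm}
\begin{array}{l}
\text{$G$ is admissible if and only if for every $P\in G$}\\
\text{there is $k\in\N$ with $kL_P\subset G$.}
\end{array}
\end{equation}

\begin{Lemma}\label{LP}
Let $H$ be a subgroup of $L_P$. If its index is finite, then $\{h:\partial_hP\in H\}$ belongs to every divisible ultrafilter. If its index is infinite, then this set belongs to no generic ultrafilter.
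\end{Lemma}
\begin{proof}
In a basis of $L_P$, the coordinates of $\partial_hP$ are rational polynomials in $h$ which vanish at $0$. They are divisible by any given integer when $h$ is sufficiently divisible, which gives the first claim. In the second case, some non-zero homomorphism $\xi:L_P\to\Z$ vanishes on $H$. The polynomial $h\mapsto\xi(\partial_hP)$ is non-zero, since the $\partial_hP$ generate $L_P$, and it vanishes on the set in question.
\end{proof}

\subsection{The random subgroup of a spectral measure}

Write $e(x)=e^{2\pi ix}$, and let $\tau$ be a finite positive Borel measure on $\R^\ell$. For $P\in V$ and $n\in\N^d$, let $u_P(n)\in L^2(\tau)$ be the function $w\mapsto e(w\cdot P(n))$. For an ultrafilter $q$, let
$$f_P^q=\ulim{q}{n}u_P(n)\qquad\text{(weakly in $L^2(\tau)$)}.$$
We have $|f^q_P|\le1$, and these limits commute with restricting $\tau$ to a Borel set. On the set where $|f_Q^q|=1$, the convergence of $u_Q(n)$ takes place in norm. Therefore
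\begin{equation}\label{prod}
f^q_{P+Q}=f^q_Pf^q_Q\quad\text{a.e. on }\{|f^q_Q|=1\}.
\end{equation}
Moreover, \eqref{iter} gives
\begin{equation}\label{sum}
f_P^{q+r}=\ulim{r}{h}u_P(h)\,f^q_{P+\partial_hP}.
\end{equation}

\begin{Prop}\label{random}
Let $p$ be a non-degenerate idempotent. There is a Borel map $G_\tau:\R^\ell\to\Sigma$ such that, for $\tau$-a.e.\ $w$, the group $G_\tau(w)$ is admissible and
$$f_P^p(w)=1\ \text{ for }P\in G_\tau(w),\qquad f_P^p(w)=0\ \text{ for }P\notin G_\tau(w).$$
\end{Prop}
\begin{proof}
Write $f_P=f_P^p$. We have $f_0=1$ and $f_{-P}=\overline{f_P}$. By \eqref{prod} and the countability of $V$, the set $G_\tau(w)=\{P:f_P(w)=1\}$ is a group for a.e.\ $w$.

We prove by induction on the degree that $f_P$ takes only the values $0$ and $1$. Let $P\ne0$. The group $L_P$ has countably many subgroups, so we may restrict $\tau$ to a set on which $G_\tau(w)\cap L_P$ is a constant group $H$.

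If $H$ has finite index in $L_P$, then $f_{\partial_hP}=1$ for $p$-most $h$, by Lemmas~\ref{generic} and~\ref{LP}. Then \eqref{prod} and \eqref{sum} give $f_P=f_P^2$.

If the index is infinite, the same lemmas and the induction hypothesis give $f_{\partial_hP}=0$ for $p$-most $h$. For such $h$,
$$\ulim{p}{n}\langle u_P(n+h),u_P(n)\rangle=\int u_P(h)f_{\partial_hP}\,d\tau=0,$$
and so $f_P=0$ by Lemma~\ref{vdc}.

This completes the induction. It also shows that, almost everywhere, $P\in G_\tau(w)$ forces $G_\tau(w)\cap L_P$ to have finite index in $L_P$. By \eqref{adm}, $G_\tau(w)$ is admissible.
\end{proof}

Applying the proposition to a point mass, we get
\begin{equation}\label{dirac}
\ulim{p}{n}e(\alpha\cdot P(n))=1\qquad(\alpha\in\R^\ell,\ P\in V).
\end{equation}

Given $U$, write $U^v=\int_{[0,1)^\ell}e(w\cdot v)\,d\mathsf E(w)$ by the spectral theorem, and let $\tau$ be a probability measure with the same null sets as $\mathsf E$. Then
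\begin{equation}\label{spectral}
E_P=\int f_P^p\,d\mathsf E=\mathsf E(\{w:P\in G_\tau(w)\}).
\end{equation}
Conversely, let $\tau\neq0$ be a measure on $\R^\ell$, and let $U^v$ be multiplication by $e(w\cdot v)$ on $L^2(\tau)$. Then $E_P$ is multiplication by $f_P^p$. Thus $G\in\cR(p)$ if and only if $G_\tau=G$ a.e.\ for some $\tau\ne0$.

\section{A Cantor set of frequencies}\label{s2}

\subsection{Weighted Weyl sums}

Write $\E_Mg=\frac1M\sum_{a=1}^Mg(a)$, and let $\|x\|_\T$ be the distance from $x$ to $\Z$. We use the following weak form of Weyl's inequality.\footnote{It follows from \cite[Proposition 4.3]{GT} by passing from the binomial basis to the monomial one and taking a common multiple of the possible denominators.}

\begin{itemize}
\item[(W)] For $s\in\N$ and $\eta>0$ there is $C=C(s,\eta)\in\N$ with the following property. If $M\ge1$ and a real polynomial $R(a)=\sum_{m=1}^sr_ma^m$ satisfies $|\E_Me(R)|\ge\eta$, then every $r_m$ is within $C/M$ of $C^{-1}\Z$.
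\end{itemize}

For each $s\in\N$, fix a smooth $1$-periodic function $\phi_s\ge0$ with $\int_0^1\phi_s=1$, vanishing where $\|x\|_\T\ge1/s$. Let $\Lambda$ be a finite set of reals which, together with $1$, are linearly independent over $\Q$. For a real vector $y$ and an integer vector $j$, both indexed by $\Lambda\times\{1,\dots,s\}$, put
\begin{gather*}
\omega_y(a)=\prod_{\lambda,m}\phi_s(\lambda a^m-y_{\lambda,m}),\\
c_j=\prod_{\lambda,m}|\widehat\phi_s(j_{\lambda,m})|,\qquad
R_j(a)=\sum_{\lambda,m}j_{\lambda,m}\lambda a^m.
\end{gather*}
Note that $c_j\le c_0=1$ and $\sum_jc_j<\infty$. Since $\sup_{i\ne0}|\widehat\phi_s(i)|<1$ and $\widehat\phi_s(i)\to0$ as $|i|\to\infty$, we have
\begin{equation}\label{few}
c_j\ge\eta\ \Longrightarrow\ \sum_{\lambda,m}|j_{\lambda,m}|\le C'(s,\eta).
\end{equation}
It is essential that $C'$ does not depend on $\Lambda$.

\begin{Lemma}\label{weights}
Fix $\Lambda$, $s$ and $\delta>0$. For all sufficiently large $M$, all $y$, and all real polynomials $R$ with $\deg R\le s$ and $R(0)=0$, we have $\sup\omega_y\le\delta M$, $|\E_M\omega_y-1|\le\delta$ and
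$$|\E_M\omega_ye(R)|\le\delta+\sup_j c_j|\E_Me(R+R_j)|.$$
\end{Lemma}
\begin{proof}
The first bound is clear. Expanding $\phi_s$ in a Fourier series, we get $\omega_y=\sum_jc_j(y)e(R_j)$ with $|c_j(y)|=c_j$ and $c_0(y)=1$. Choose a finite set $J\ni0$ with $\sum_{j\notin J}c_j\le\delta/2$, and $0<\eta<1$ with $\eta\sum_jc_j\le\delta/2$.

We claim that if $M$ is large then, whatever $R$ is, at most one $j\in J$ satisfies $|\E_Me(R+R_j)|\ge\eta$. Indeed, if $j\ne j'$ both do, then by (W) all coefficients of $R_j-R_{j'}$ are within $2C/M$ of $C^{-1}\Z$. One of these coefficients is irrational, and there are finitely many pairs $j,j'\in J$. So this is impossible for large $M$.

Apart from the exceptional index, the terms of the expansion therefore contribute at most $\delta$ to $\E_M\omega_ye(R)$. This gives the last bound. For $R=0$ the exceptional index is $j=0$, which gives the second one.
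\end{proof}

\subsection{Construction of the set $K$}

Start with a closed cube in $(0,1)^\ell$. At stage $t\ge1$, pick two points in the interior of each cube of the previous generation. Do this so that the $2^t\ell$ coordinates of the chosen points, together with $1$, are linearly independent over $\Q$. Let $\Lambda_t$ be the set of these coordinates.

Next choose $M_t\ge t$ such that Lemma~\ref{weights} holds for $M=M_t$, $\Lambda=\Lambda_t$, $\delta=1/t$ and all $s\le t$. The cubes of generation $t$ are centred at the chosen points and have half-side $\rho_t\le M_t^{-t}/t$. We take $\rho_t$ so small that they are disjoint and lie inside their parents.

The points which belong to a cube of every generation form a Cantor set $K\subset(0,1)^\ell$. Let $K_0\subset\R$ be the compact set of all coordinates of points of $K$, and let
$$D=\operatorname{span}_\Q(K_0\cup\{1\}).$$
The group $D$ is $\sigma$-compact, and each element of $\Lambda_t$ is within $\rho_t$ of $K_0$.

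\begin{Prop}\label{cantor}
Let $F\subset V$ be finite, $k\in\N$, $0\ne R_0\in\Q[x_1,\dots,x_d]$ and $\vep>0$. Let $\theta\mapsto\chi_\theta$ be a locally constant map from $K$ to the characters of the discrete group $V$. Let $X$ be the set of $n\in(k\N)^d$ such that $R_0(n)\ne0$ and
$$|e(\theta\cdot P(n))-\chi_\theta(P)|<\vep\qquad\text{for all }\theta\in K,\ P\in F.$$
Then $X\ne\emptyset$. Moreover, for every $b\in\N$ there is a sequence of finitely supported probability measures $\mu_t$ on $X$ such that
$$\int e(R(n))\,d\mu_t(n)\to0$$
for every $R\in\R[x_1,\dots,x_d]$ with $R(0)=0$ and $\deg R<b$ which has a coefficient outside $D$.
\end{Prop}
\begin{proof}
Increase $b$ so that $R_0$ and all $P\in F$ have degree less than $b$. Replace $k$ by a multiple so that $P(kx)$ has integer coefficients for all $P\in F$. We work on the curve
$$\iota(a)=k\,(a,a^b,\dots,a^{b^{d-1}}),\qquad a\in\N.$$
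For multi-indices $\bm$ with $|\bm|<b$, the numbers $[\bm]=m_1+m_2b+\dots+m_db^{d-1}$ are distinct and smaller than $b^d$. Also, $(\iota(a)/k)^{\bm}=a^{[\bm]}$.

Let $Q_{i,\bm}(x)=(x/k)^{\bm}\mathbf e_i$ for $1\le|\bm|<b$, where $\mathbf e_1,\dots,\mathbf e_\ell$ is the standard basis of $\Q^\ell$. Every $P\in F$ is an integer combination of the $Q_{i,\bm}$. Let $L$ bound the sums of the absolute values of the coefficients in these combinations. Fix $s\ge b^d$ with $4\pi L/s<\vep$.

Let $t\ge s$ be so large that $\chi$ is constant on the part of $K$ in each cube of generation $t$. Denote by $\chi_\zeta$ its value on the cube with centre $\zeta$. Choose $y$, indexed by $\Lambda_t\times\{1,\dots,s\}$, with
$$e(y_{\zeta_i,[\bm]})=\chi_\zeta(Q_{i,\bm})\qquad\text{for all }\zeta,\ i,\ \bm.$$
Suppose that $a\le M_t$ and $\omega_y(a)>0$. If $\theta\in K$ lies in the cube with centre $\zeta$, then
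$$\|\theta\cdot Q_{i,\bm}(\iota(a))-y_{\zeta_i,[\bm]}\|_\T\le\frac1s+\rho_tM_t^s\le\frac2s.$$
Hence $\iota(a)\in X$, provided that $R_0(\iota(a))\ne0$. The polynomial $R_0\circ\iota$ is non-zero and has at most $s$ roots. These roots contribute at most $s/t$ to $\E_{M_t}\omega_y$, and $|\E_{M_t}\omega_y-1|\le1/t$.

For large $t$ we can therefore define a probability measure $\mu_t$ on $X$ by giving to $\iota(a)$ a mass proportional to $\omega_y(a)$, for $a\le M_t$ with $R_0(\iota(a))\ne0$. In particular $X\ne\emptyset$. For $R$ with $R(0)=0$ and $\deg R<b$, we have
$$\int e(R)\,d\mu_t=\E_{M_t}\omega_ye(R\circ\iota)+o(1).$$

Suppose that this does not tend to $0$. By Lemma~\ref{weights}, there is $\eta>0$ such that for infinitely many $t$ some $j=j(t)$ satisfies
$$c_j\ge\eta\qquad\text{and}\qquad|\E_{M_t}e(R\circ\iota+R_j)|\ge\eta.$$
By (W) and \eqref{few}, every coefficient of $R\circ\iota$ is then within $C/M_t+C'\rho_t$ of the set
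$$C^{-1}\Z+\{\pm x_1\pm\dots\pm x_r:\ 0\le r\le C',\ x_1,\dots,x_r\in K_0\}.$$
This set is closed, is contained in $D$, and does not depend on $t$. So all coefficients of $R\circ\iota$ lie in $D$. Up to multiplication by powers of $k$, the coefficients of $R$ are among them, so they lie in $D$ as well.
\end{proof}

\section{Idempotents with prescribed rigidity}\label{s3}

All our constructions will be special cases of the following theorem. In its statement, $G_\tau$ is the random subgroup which Proposition~\ref{random} associates with $p$ and $\tau$.

\begin{Th}\label{master}
Let $\cN$ be any set of Borel probability measures on $\Sigma$ concentrated on the admissible groups. There is a non-degenerate idempotent $p$ with the following properties.

{\rm (a)} For each $\nu\in\cN$ there is a continuous probability measure $\wt\nu$ on $(0,1)^\ell$ such that $G_{\wt\nu}$ has distribution $\nu$.

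{\rm (b)} For each finite Borel measure $\tau$ on $\R^\ell$, a set of full measure splits into countably many Borel sets $Y$. Each $Y$ either is an atom of $\tau$, on which $G_\tau=V$, or satisfies
$$G_\tau(w)=A_1^{-1}G_1(w)\cap\dots\cap A_r^{-1}G_r(w)\qquad\text{for a.e. }w\in Y.$$
Here $r\ge1$, the $A_j$ are non-zero rational matrices, and the $G_j:Y\to\Sigma$ are Borel maps. Each $G_j$ is either identically $\{0\}$ or has a distribution which is absolutely continuous with respect to a member of $\cN$.
\end{Th}

\subsection{The semigroup $S$}

The space $\Sigma\times\{0,1\}^\N$ is compact, metrizable, zero-dimensional and perfect. So it is homeomorphic to $K$, and we identify the two spaces. Let $\gamma:K\to\Sigma$ be the first projection. For $\nu\in\cN$, let $\wt\nu$ be the product of $\nu$ and the $(\frac12,\frac12)$ Bernoulli measure. It is a continuous measure on $K$ with $\gamma_*\wt\nu=\nu$. The sets
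$$K_P=\{\theta\in K:P\in\gamma(\theta)\},\qquad P\in V,$$
are clopen in $K$. Put
$$\Delta_{P,\nu}(n)=\int_{K_P}|e(\theta\cdot P(n))-1|\,d\wt\nu(\theta).$$

Let $S$ be the set of divisible generic ultrafilters $q$ such that
\begin{equation}\label{S}
\ulim{q}{n}\Delta_{P,\nu}(n)=0\qquad\text{for all }P\in V,\ \nu\in\cN.
\end{equation}
Equivalently, $S$ consists of the ultrafilters which contain all the \emph{basic sets}
\begin{equation}\label{basic}
B=\{n\in(k\N)^d:\ R_0(n)\ne0,\ \Delta_{P,\nu}(n)<\vep\text{ for }P\in F,\ \nu\in\cN_0\}.
\end{equation}
Here $F\subset V$ and $\cN_0\subset\cN$ are finite, $k\in\N$, $0\ne R_0\in\Q[x_1,\dots,x_d]$ and $\vep>0$. The intersection of two basic sets contains a third one. Also, $B$ contains the set $X$ of Proposition~\ref{cantor} formed with the same $F,k,R_0,\vep$ and with trivial characters. So $S$ is closed and non-empty. By compactness, a set which belongs to every $q\in S$ contains a basic set.

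\begin{Lemma}
$S$ is a semigroup.
\end{Lemma}
\begin{proof}
Let $q,r\in S$. We only have to check \eqref{S} for $q+r$. We have
$$\Delta_{P,\nu}(n+h)\le\Delta_{P,\nu}(n)+\Delta_{P,\nu}(h)+\Delta_{\partial_hP,\nu}(n)+2\wt\nu(K_P\setminus K_{\partial_hP}).$$
Take the limit in $n$ along $q$, and then in $h$ along $r$. The first three terms tend to $0$. By Lemma~\ref{LP}, for every $m$ the limit of the last term is at most
$$2\nu(\{G:\ P\in G,\ m!L_P\not\subset G\}).$$
This tends to $0$ as $m\to\infty$, by \eqref{adm}.
\end{proof}

For the rest of this section, $p$ is an idempotent which is minimal in $S$. It is non-degenerate by Lemma~\ref{generic}.

\subsection{From rigidity to compactness}

\begin{Lemma}\label{norm}
If $P\in G_\tau(w)$ for $\tau$-a.e.\ $w$, then $|f_P^q|=1$ a.e.\ for every $q\in S$.
\end{Lemma}
\begin{proof}
We use induction on the degree of $P$, for all $\tau$ at once. The case $P=0$ is trivial. By admissibility, we may restrict $\tau$ to a set on which $kL_P\subset G_\tau(w)$ for a fixed $k$. By Lemma~\ref{LP}, the set
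$$Z=\{h:\partial_hP\in kL_P\}$$
belongs to every member of $S$. For $h\in Z$ we have $f^p_{P+\partial_hP}=1$. By the induction hypothesis, we also have $|f^q_{\partial_hP}|=1$.

Choose $r\in S$ with $p=p+q+r$, as in \eqref{minimal}. By \eqref{sum},
$$1=f_P^{p+(q+r)}=\ulim{(q+r)}{h}u_P(h)f^p_{P+\partial_hP}=f_P^{q+r}.$$
Using \eqref{sum} again, and then \eqref{prod}, we obtain
$$1=\ulim{r}{h}u_P(h)f^q_{P+\partial_hP}=f_P^q\cdot\ulim{r}{h}u_P(h)f^q_{\partial_hP}.$$
Both factors on the right have modulus at most $1$, so $|f_P^q|=1$.
\end{proof}

\begin{Lemma}\label{cover}
Suppose that $P\in G_\tau(w)$ for $\tau$-a.e.\ $w$, and let $\alpha\in\R^\ell$. There is a basic set $B$ such that
$$\{e(-\alpha\cdot P(n))\,u_P(n):n\in B\}$$
is a finite union of sets of diameter less than $1/2$ in $L^2(\tau)$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{norm}, $u_P(n)$ converges in norm along every $q\in S$. Hence so does $g(n)=e(-\alpha\cdot P(n))u_P(n)$. Choose $B_q\in q$ such that $g(B_q)$ has diameter less than $1/2$. By the compactness of $S$, the union of finitely many sets $B_q$ belongs to every member of $S$. This union contains a basic set.
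\end{proof}

\subsection{Elementary measures}

We write $A^*$ for the transpose of $A$. Call a non-zero measure $\tau$ on $\R^\ell$ \emph{elementary} if there are a rational matrix $T=T^2$, a vector $\alpha\in\R^\ell$, an integer $r\ge0$, non-zero rational matrices $A_1,\dots,A_r$, disjoint clopen sets $C_1,\dots,C_r\subset K$ and Borel maps $\theta_j:\R^\ell\to C_j$ such that:
\begin{itemize}
\item[(E1)] $T^*w=\alpha+\sum_{j=1}^rA_j^*\theta_j(w)$ for $\tau$-a.e.\ $w$.
\item[(E2)] $\tau(\{w:v\cdot w\in\beta+D\})=0$ for all $\beta\in\R$ and all $v\in\Q^\ell$ with $Tv\ne v$.
\item[(E3)] Each measure $\kappa_j=(\theta_j)_*\tau$ is continuous. Moreover, either $\kappa_j\ll\wt\nu$ for some $\nu\in\cN$, or $\kappa_j\perp\wt\nu$ for all $\nu\in\cN$.
\end{itemize}
In the two cases of (E3) we say that $j$ is of the \emph{first} and of the \emph{second kind}, respectively. Each of these conditions, and the kind of each index, is preserved when $\tau$ is restricted to a set of positive measure.

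\begin{Lemma}\label{split}
For every $\tau$, a set of full measure splits into countably many Borel sets on which $\tau$ is elementary.
\end{Lemma}
\begin{proof}
By exhaustion, it is enough to find one such set when $\tau\ne0$. Choose a subspace $W\subset\Q^\ell$ of maximal dimension such that, for some $w_0$, the set
$$Y=\{w:v\cdot(w-w_0)\in D\text{ for all }v\in W\}$$
has positive measure. Restrict $\tau$ to $Y$, and let $T$ be a rational projection onto $W$. If (E2) failed for some $v\notin W$ and $\beta$, then $W+\Q v$ would contradict the maximality of $W$; as the new $w_0$ one can take any point of $Y$ with $v\cdot w_0\in\beta+D$. So (E2) holds.

For $w\in Y$ we have $T^*(w-w_0)\in D^\ell$. Every vector of $D^\ell$ can be written as $c+\sum_jA_j^*\theta_j$, with $c\in\Q^\ell$, non-zero rational matrices $A_j$, and distinct points $\theta_j\in K$. Thus $D^\ell$ is a union of countably many compact sets $c+\sum_jA_j^*C_j$, with $C_j$ disjoint and clopen in $K$. Restrict $\tau$ to a set of positive measure on which $T^*(w-w_0)$ lies in one of them. A continuous surjection of compact metric spaces has a Borel section. Applying this to the map $\prod_jC_j\to c+\sum_jA_j^*C_j$, we obtain (E1).

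Finally, consider the indices $j$ in turn. If $\kappa_j$ has an atom, restrict $\tau$ to its preimage and absorb the $j$th term of (E1) into $\alpha$. If $\kappa_j$ is continuous and is not singular with respect to some $\wt\nu$, restrict $\tau$ to the preimage of a set on which $\kappa_j$ is non-zero and absolutely continuous with respect to $\wt\nu$. After these steps (E3) holds.
\end{proof}

\subsection{Computation of the limits (proof of Theorem~\ref{master})}

\begin{Prop}\label{compute}
Let $\tau$ be elementary. Put $G_j(w)=\gamma(\theta_j(w))$ if $j$ is of the first kind, and $G_j(w)=\{0\}$ if $j$ is of the second kind. Then, for $\tau$-a.e.\ $w$,
$$G_\tau(w)=\{P:TP=P\}\cap\bigcap_{j=1}^rA_j^{-1}G_j(w).$$
\end{Prop}
\begin{proof}
Since $V$ is countable, we may consider one $P$ at a time. If $TP=P$, then (E1) gives
\begin{equation}\label{factor}
g(n):=e(-\alpha\cdot P(n))u_P(n)=\prod_{j=1}^re(\theta_j(w)\cdot A_jP(n))\qquad\text{a.e.}
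\end{equation}

\medskip
{\bf Step 1. The inclusion $\supset$.} Let $TP=P$, and restrict $\tau$ to the set where $A_jP\in G_j(w)$ for all $j$. If $j$ is of the second kind, the $j$th factor in \eqref{factor} equals $1$. If $j$ is of the first kind, this factor tends to $1$ in measure along $p$, by \eqref{S} and the relation $\kappa_j\ll\wt\nu$. Together with \eqref{dirac}, this gives $f_P^p=1$.

\medskip
{\bf Step 2. If $TP\ne P$, then $P\notin G_\tau(w)$ a.e.} Suppose not. After restricting and normalizing, we may assume that $\tau$ is a probability measure and that $P\in G_\tau(w)$ a.e. By Lemma~\ref{cover}, some basic set $B$ splits into finitely many parts, say $L$ of them, such that $\|u_P(n)-u_P(n')\|<1/2$ when $n,n'$ lie in the same part. For such pairs $\operatorname{Re}\langle u_P(n),u_P(n')\rangle>7/8$. Hence every probability measure $\mu$ on $B$ satisfies
\begin{align*}
\frac1L\Big(\frac78\Big)^2&\le\iint|\langle u_P(n),u_P(n')\rangle|^2\,d\mu(n)\,d\mu(n')\\
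&=\iint\Big|\int e\big((w-w')\cdot P(n)\big)\,d\mu(n)\Big|^2d\tau(w)\,d\tau(w').
\end{align*}

Some coefficient $v\in\Q^\ell$ of $P$ has $Tv\ne v$. By (E2) and Fubini's theorem, $(w-w')\cdot v\notin D$ for a.e.\ pair $(w,w')$. Apply Proposition~\ref{cantor}, with trivial characters and $b>\deg P$, to obtain measures $\mu_t$ on $B$. For $\mu=\mu_t$, the last double integral tends to $0$ by bounded convergence. This is a contradiction.

\medskip
{\bf Step 3. If $TP=P$, then $P\notin G_\tau(w)$ a.e.\ on the set where $A_jP\notin G_j(w)$.} Fix $j$, put $Q=A_jP$, and suppose that the claim is false. We may again assume that $\tau$ is a probability measure, and that $P\in G_\tau(w)$ and $Q\notin G_j(w)$ almost everywhere. Let $B$ be a basic set which Lemma~\ref{cover} provides for the functions $g(n)$, and let $F,\cN_0,k,R_0,\vep$ be its parameters in \eqref{basic}.

We first find a clopen set $C\subset C_j$ with $\kappa_j(C)>3/4$, and a locally constant family $(\psi_\theta)_{\theta\in C}$ of characters of $V$, such that
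\begin{gather}
|\psi_\theta(Q)-1|\ge\sqrt3\qquad(\theta\in C),\label{far}\\
\int_{C\cap K_{P'}}|\psi_\theta(P')-1|\,d\wt\nu(\theta)\le\frac\vep2\qquad(P'\in F,\ \nu\in\cN_0).\label{near}
\end{gather}
Observe that if $H$ is a subgroup of $V$ and $Q\notin H$, then some character $\psi$ is trivial on $H$ and satisfies $|\psi(Q)-1|\ge\sqrt3$. Indeed, take a character of $V/H$ which is non-trivial at $Q$, and raise it to a suitable power.

If $j$ is of the first kind, let $C=C_j\setminus K_Q$, so that $\kappa_j(C)=1$. The finite set $F\cap\gamma(\theta)$ is a locally constant function of $\theta$. For $\theta\in C$, the group it generates does not contain $Q$. Choose $\psi_\theta$ to depend only on this finite set, to be trivial on it, and to satisfy \eqref{far}. Then the integrals in \eqref{near} vanish.

If $j$ is of the second kind, then $\kappa_j$ is singular with respect to $\sum_{\nu\in\cN_0}\wt\nu$. So there is a clopen $C\subset C_j$ with $\kappa_j(C)>3/4$ and $\wt\nu(C)<\vep/4$ for all $\nu\in\cN_0$. Since $Q\ne0$, we can take all $\psi_\theta$ equal to one character satisfying \eqref{far}. Again \eqref{near} holds.

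The measure $\kappa_j$ is continuous. So $C$ has a sequence of Borel subsets which are independent and have measure $1/2$ for the normalized restriction of $\kappa_j$ to $C$. Their pairwise symmetric differences have $\kappa_j$-measure greater than $3/8$. Approximating them, we obtain clopen sets $C^{(1)},C^{(2)},\ldots\subset C$ with
$$\kappa_j(C^{(a)}\triangle C^{(a')})\ge1/3\qquad(a\ne a').$$
Let $\chi^{(a)}_\theta=\psi_\theta$ for $\theta\in C^{(a)}$, and let $\chi^{(a)}_\theta$ be trivial for all other $\theta\in K$. Apply Proposition~\ref{cantor} to $\chi^{(a)}$, with the finite set $F\cup\{A_1P,\dots,A_rP\}$, the same $k$ and $R_0$, and the accuracy $\min(\vep/2,1/(4r))$. Let $n_a$ be a point of the resulting set $X$. By \eqref{near}, $n_a\in B$.

For $i\ne j$, the point $\theta_i(w)$ lies in $C_i$, where $\chi^{(a)}$ is trivial. So \eqref{factor} shows that $g(n_a)$ is within $1/4$ of the function
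$$g_a(w)=\chi^{(a)}_{\theta_j(w)}(Q).$$
By \eqref{far}, for $a\ne a'$ we have $\|g_a-g_{a'}\|^2\ge3\kappa_j(C^{(a)}\triangle C^{(a')})\ge1$. Hence the infinitely many points $g(n_a)$ are at mutual distance at least $1/2$. This contradicts the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
For $\nu\in\cN$, the measure $\wt\nu$ is elementary, with $T=A_1=I$, $\alpha=0$, $r=1$, $C_1=K$ and $\theta_1(w)=w$ on $K$. Proposition~\ref{compute} gives $G_{\wt\nu}=\gamma$ a.e., which proves (a).

For (b), split $\tau$ as in Lemma~\ref{split} and apply Proposition~\ref{compute} to each piece. If $T\ne I$, then $\{P:TP=P\}=(I-T)^{-1}\{0\}$ is one more term of the required form. If $T=I$, this term can be omitted. If moreover $r=0$, then the piece is an atom by (E1), and $G_\tau=V$ on it.
\end{proof}

\section{Classification of families of rigidity groups}\label{s4}

\subsection{The general case (proofs of Theorem A and Corollary B)}

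\begin{proof}[Proof of Theorem A]
Let $p$ be a non-degenerate idempotent. Members of $\cR(p)$ are admissible by Proposition~\ref{random}. For $0\ne P\in V$ and $v\in\Z^\ell$, the set $\{n:P(n)=v\}$ is not in $p$, since $p$ is generic. So the regular representation of $\Z^\ell$ realizes $\{0\}$. If two tuples realize $G$ and $G'$, then their tensor product realizes $G\cap G'$. Finally, suppose that $G_\tau=G$ a.e., and let $U^v$ be multiplication by $e(w\cdot Av)$ on $L^2(\tau)$. Then $E_P$ is multiplication by $f^p_{AP}$, so $U$ realizes $A^{-1}G$. Thus $\cR(p)$ satisfies (R1)--(R3).

Conversely, let $\cR$ satisfy (R1)--(R3). Taking $A=0$, we see that $V\in\cR$. Apply Theorem~\ref{master} with $\cN=\{\delta_G:G\in\cR\}$. Part (a) gives $\cR\subset\cR(p)$.

In part (b), each $G_j$ is now almost everywhere equal to a constant member of $\cR$. Hence, for every $\tau$, the map $G_\tau$ takes countably many values outside a null set, and they all lie in $\cR$. So $\cR(p)\subset\cR$. By \eqref{spectral}, the ranges $\cH_G$ of the projections $\mathsf E(\{w:G_\tau(w)=G\})$ give the asserted decomposition.

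It remains to find measure preserving actions. For $G\in\cR$, regard $\wt{\delta_G}$ as a continuous measure on $\R^\ell/\Z^\ell$, and let $\sigma$ be its symmetrization. Property \eqref{def} is preserved by complex conjugation and by direct sums, so it holds for the multiplication operators on $L^2(\sigma)$. The Gaussian $\Z^\ell$-action with spectral measure $\sigma$ is weakly mixing, since $\sigma$ is continuous. Its Koopman representation on $L_0^2$ is the direct sum of the positive symmetric tensor powers of the representation on $L^2(\sigma)$; see \cite[Appendices C--E]{Ke}. So it satisfies \eqref{def} as well.
\end{proof}

\begin{Remark}
For $\ell=1$ we can also classify the families realized by weakly mixing operators. By \eqref{dirac}, an operator which realizes a group $G\ne V$ has no eigenvectors. So such a family is either $\cR(p)$ or $\cR(p)\setminus\{V\}$.

Both cases occur for every $\cR$ satisfying (R1)--(R3). The first is part of Theorem A. For the second, omit $\delta_V$ from $\cN$. Then $\cR(p)$ is unchanged, but the intersections in Theorem~\ref{master}(b) are proper subgroups of $V$. So $\cH_V$ is always spanned by eigenvectors.
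\end{Remark}

\begin{proof}[Proof of Corollary B]
We have $\Q(G\cap G')=\Q G\cap\Q G'$ and $\Q(A^{-1}G)=A^{-1}(\Q G)$, and $A$ commutes with every $\partial_h$. So the family of all admissible groups satisfies (R1)--(R3), and it equals $\cR(p)$ for some $p$.

Let $G$ be any proper subgroup of $V$. For $Q\notin G$, let $H_Q\supset G$ be maximal among the subgroups which omit $Q$. If some $P$ were outside $\Q H_Q$, maximality would give
$$Q\in\bigcap_{k\ge1}(H_Q+k\Z P)=H_Q,$$
which is false. So $\Q H_Q=V$, and $H_Q$ is admissible. For the direct sum of tuples realizing the groups $H_Q$, we have $E_P=Id$ exactly when $P\in\bigcap_QH_Q=G$. The case $G=V$ is trivial.

For a subgroup $G\subset\cP$, the finite index condition in the statement is just admissibility, so it is sufficient. It is necessary because, by \eqref{spectral}, $G$ must be the intersection of $\cP$ with an admissible group $G_\tau(w)$.
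\end{proof}

\subsection{Integer polynomials of bounded degree (proofs of Theorem C and Corollary D)}

In this subsection $d=\ell=1$.

\begin{proof}[Proof of Theorem C]
Let $\cR$ be the family of all $(p,N)$-rigidity groups. If $G\in\cR$, then $G=G_\tau(w)\cap\cP_{\le N}$ a.e.\ for some $\tau\ne0$, and admissibility gives the index condition in (i). The shift on $\ell^2(\Z)$ and the identity operator realize $\{0\}$ and $\cP_{\le N}$. Tensor products give (ii). If $U$ realizes $G$, then $U^k$ realizes $G:k$.

To see that the operation in (iii) is onto, recall that $\cP_{\le N}$ has countably many subgroups. So the group $kG_\tau(w)\cap\cP_{\le N}$ has a constant value $G'$ on some set $Y$ of positive measure. For multiplication by $e(w/k)$ on $L^2(\tau|_Y)$, the projection $E_P$ is multiplication by $f^p_{P/k}$. So this operator realizes $G'$, and clearly $G':k=G$.

Conversely, assume (i)--(iii). Let $\wt\cR$ be the family of admissible groups $H\subset V$ such that
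$$cH\cap\cP_{\le N}\in\cR\qquad\text{for all }c\in\Q\setminus\{0\}.$$
It contains $\{0\}$ and $V$, and it satisfies (R1)--(R3). Take $p$ from Theorem A for $\wt\cR$. In view of the decomposition in that theorem, the $(p,N)$-rigidity groups are exactly the groups $H\cap\cP_{\le N}$ with $H\in\wt\cR$. They belong to $\cR$, and we must show that every $G\in\cR$ arises in this way.

Put $G_1=G$. Using (iii), choose $G_m\in\cR$ with $G_m:m=G_{m-1}$ for $m\ge2$. The groups $G_m/m!$ increase with $m$, and they all have the rational span $\Q G$. By (i), their union $H$ is admissible.

Let $c=a/b$ with $a,b\in\N$; negative $c$ give the same groups $cH$. For $P\in\cP_{\le N}$, we have $P\in cH$ if and only if $(bm!/a)P\in G_m$ for some $m\ge a$. This condition does not depend on $m\ge a$, because $G_{m+1}:(m+1)=G_m$. Taking $m=a$, we get
$$cH\cap\cP_{\le N}=G_a:\big(b(a-1)!\big)\in\cR.$$
Thus $H\in\wt\cR$, and the case $a=b=1$ gives $H\cap\cP_{\le N}=G$.
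\end{proof}

\begin{proof}[Proof of Corollary D]
For $N=1$, conditions (i)--(iii) say that $1\in I$, that $I$ is closed under least common multiples, and that each map $m\mapsto m/\gcd(m,k)$ sends $I$ onto $I$.

Such a set contains the divisors of its elements. If a prime $k$ divides $m\in I$, then the only preimage of $m$ under the corresponding map is $km$, so $km\in I$. Hence $I$ consists of all products of powers of the primes which it contains.

Conversely, let $I$ be the set of all products of powers of the primes in a given set. Only surjectivity needs checking. If $k'$ is the largest divisor of $k$ which lies in $I$, then $m\in I$ is the image of $mk'\in I$.
\end{proof}

\begin{Remark}
The proof that the map in (iii) is onto uses the countability of the set of subgroups of $\cP_{\le N}$. For integer polynomials of unbounded degree, Corollary B characterizes the individual rigidity groups, but we make no claim about their families. In unbounded degree, our classification of families is the one for rational coefficients given by Theorem A.
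\end{Remark}

\subsection{Failure of the decomposition (proofs of Theorem E and Corollary F)}

\begin{proof}[Proof of Theorem E]
By \eqref{spectral} and Proposition~\ref{random}, the image $\Pi$ of $\mathsf E$ under $G_\tau$ has the required properties. It is unique because its values on the finite intersections of the sets $\{G:P\in G\}$ are prescribed, and these intersections generate the Borel $\sigma$-algebra of $\Sigma$.

For the converse, apply Theorem~\ref{master} to the set $\cN$ of all Borel probability measures concentrated on the admissible groups. Given $\nu\in\cN$, take the multiplication operators on $L^2(\wt\nu)$ and $f=1$. This vector is cyclic because $\wt\nu$ lives on $(0,1)^\ell$. Part (a) of the theorem gives $\langle\Pi(\cdot)f,f\rangle=\nu$.
\end{proof}

\begin{proof}[Proof of Corollary F]
The case of bounded degrees is Theorem~\ref{bkl}(a). Otherwise, choose non-zero $Q_1,Q_2,\ldots\in\cQ$ of strictly increasing degrees. For $\xi\in\{1,2\}^\N$, let $G_\xi$ be the group generated by the polynomials $\xi_iQ_i$ and by the monomials of the remaining positive degrees. These generators form a basis of $V$ over $\Q$. So $G_\xi$ is admissible, and $Q_i\in G_\xi$ if and only if $\xi_i=1$.

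Let $\nu$ be the image of the $(\frac12,\frac12)$ Bernoulli measure under the continuous map $\xi\mapsto G_\xi$. Take $p$ and the multiplication operator $U$ on $L^2(\wt\nu)$ as in the proof of Theorem E. Then the projections $E_{Q_i}$ are multiplications by the indicators of independent events of probability $1/2$. A common eigenvector would be supported on a set on which all these indicators are constant. Every such set is null, so there is no common eigenvector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be96} V.~Bergelson, \emph{Ergodic Ramsey theory---an update}, in: Ergodic Theory of $\Z^d$-actions, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 1--61.

\bibitem{Be03} V.~Bergelson, \emph{Minimal idempotents and ergodic Ramsey theory}, in: Topics in Dynamics and Ergodic Theory, London Math. Soc. Lecture Note Ser. 310, Cambridge Univ. Press, 2003, 8--39.

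\bibitem{BFM} V.~Bergelson, H.~Furstenberg, R.~McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems 16 (1996), 963--974.

\bibitem{BKL} V.~Bergelson, S.~Kasjan, M.~Lema\'nczyk, \emph{Polynomial actions of unitary operators and idempotent ultrafilters}, arXiv:1401.7869.

\bibitem{BM} V.~Bergelson, R.~McCutcheon, \emph{Central sets and a non-commutative Roth theorem}, Amer. J. Math. 129 (2007), 1251--1275.

\bibitem{GT} B.~Green, T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem{HS} N.~Hindman, D.~Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{Ke} A.~S.~Kechris, \emph{Global Aspects of Ergodic Group Actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem{Ru} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

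\bibitem{Sch} C.~Schnell, \emph{Idempotent ultrafilters and polynomial recurrence}, arXiv:0711.0484.

\bibitem{So} S.~Solecki, \emph{Unitary representations of the groups of measurable and continuous functions with values in the circle}, J. Funct. Anal. 267 (2014); arXiv:1409.5848.

\bibitem{Va} N.~Th.~Varopoulos, \emph{Groups of continuous functions in harmonic analysis}, Acta Math. 125 (1970), 109--154.

\bibitem{Z23} R.~Zelada, \emph{Mixing and rigidity along asymptotically linearly independent sequences}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2207.11787.

\bibitem{Z25} R.~Zelada, \emph{Coexistence of mixing and rigid behaviors in ergodic theory}, Ergodic Theory Dynam. Systems (2026); arXiv:2504.17555.

\end{thebibliography}

\end{document}
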